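\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quantum and Semiclassical Velocity Averaging,\\ One Characteristic at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the velocity averaging theorem for mixed quantum states in [F. Golse, J. M\"oller: arXiv:2503.09924]. For density operators with Hilbert-Schmidt norm $O(\hbar^{d/2})$, the momentum averages of the Wigner function are $O(\hbar^{-1/2})$ in $H^{1/2}_{t,x}$ if the potential is bounded, and $O(1)$ in $H^{1/4}_{t,x}$ if it is Lipschitz continuous. No averaging lemma is invoked. Both bounds come from one application of the fundamental theorem of calculus, on a short segment of each characteristic of the von Neumann equation written in Fourier variables. The argument covers H\"older continuous potentials without change. It also proves in a few lines the second averaging theorem of Golse and M\"oller, on the density function in space dimension one.
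\end{abstract}

\section{Introduction}

A solution of the transport equation $(\partial_t+\xi\cdot\nabla_x)f=0$ is carried along straight lines, and remains as rough as its initial data. Its averages in the velocity $\xi$ behave better. This was discovered in \cite{Agoshkov,GPS} and developed in \cite{GLPS}: if $f$ and $(\partial_t+\xi\cdot\nabla_x)f$ are square integrable, the averages gain half a derivative. DiPerna and Lions \cite{DL} allowed the source term to contain $n$ derivatives in $\xi$, and found a gain of $\frac1{2(n+1)}$ derivative.

The Wigner function of a quantum state solves an equation of this type, with a nonlocal source term coming from the potential $V$. Golse and M\"oller \cite[Theorem 2]{GM} proved that, for mixed states whose Wigner functions are bounded in $L^2$, the averages are of order $\hbar^{-1/2}$ in $H^{1/2}$ when $V$ is bounded, and are bounded in $H^{1/4}$ uniformly in $\hbar$ when $V$ is Lipschitz continuous. Their proof is a reduction. The source term is written as a convolution in $\xi$, then as the divergence of another convolution, and the gain of regularity is quoted from \cite{DL}. The survey \cite{GMM} follows the same route, and the electromagnetic extension \cite{GM2} rests similarly on the averaging theorem of \cite{PS}.

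A complete proof along these lines must therefore include a proof of the DiPerna-Lions theorem. Three methods are relevant here.

The classical one takes the Fourier transform in $(t,x)$ and regularizes the inverse of the symbol $\tau+k\cdot\xi$, by a cutoff \cite{DL} or by a resolvent parameter \cite{PS,Bouchut}. One then integrates by parts in $\xi$, and estimates the resulting integrals with small denominators uniformly in the direction of $(\tau,k)$; see \cite[Lemma A.1]{JT} for a recent account. On a bounded time interval, the solution must first be extended and truncated.

The commutator, or energy, method \cite{JLT,AL,Zhu} uses a multiplier whose commutator with the transport operator is positive. Derivatives in $\xi$ in the source term call for an additional mollification or frequency cutoff, and for estimates of the errors which it creates.

The third method is the closest to ours. After a Fourier transform in $(x,\xi)$, a transport equation is still a transport equation, whose velocity is the spatial frequency $k$. This viewpoint is due to Golse \cite{Golse88} and to Lions and Perthame \cite{LP}, who used it to relate averaging lemmas to moment lemmas. Bouchut and Desvillettes \cite{BD} obtained the $L^2$ averaging lemmas by solving the transformed equation with Duhamel's formula and estimating the resulting time integrals.

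\smallskip
The aim of the present paper is to show that the theorem of Golse and M\"oller needs less than any of these methods. We work on the integral kernel of the density operator, on which the potential acts by multiplication. We neither invert nor solve the transport equation, and the solution is never extended, mollified or split into pieces. The gain of regularity comes from the elementary inequality
\begin{equation}\label{Window}
|v(t)|^2\le\frac1{|J|}\int_J|v|^2+2\int_J|v|\,|v'|,\qquad v\in H^1(J),\quad t\in\overline J,
\end{equation}
used once, on an interval $J$ of suitable length, and from the convergence of $\int_\R(1+t^2)^{-1}\dd t$. To prove \eqref{Window}, average the identity $|v(t)|^2=|v(\sigma)|^2+2\,\mathrm{Re}\int_\sigma^t\overline vv'$ over $\sigma\in J$.

Several ingredients are borrowed. The Fourier variables, and the fact that a fast characteristic spends little time near the origin, come from \cite{Golse88,LP,BD}. The weight $\jb y^{-3}$ used below appears in \cite{JLT}. Deducing time regularity from space regularity through the equation is standard; see for instance \cite{Zhu}. Our contribution is the use of \eqref{Window} on each characteristic. It treats bounded and Lipschitz potentials at once, reaches the exact exponents, and works up to the ends of the time interval.

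\smallskip
Section \ref{sec:Prelim} fixes the notation. The main result, Theorem \ref{thm:Main}, is stated and proved in section \ref{sec:Mixed}; it contains \cite[Theorem 2]{GM}. In section \ref{sec:1d}, we deduce from \eqref{Window} the regularity of the density function in dimension one, which is \cite[Theorem 3]{GM}. The results of \cite{GM} on pure states are of a different nature and are not considered here.

\section{Preliminaries}\label{sec:Prelim}

We fix $T>0$ and the mass $m>0$, and set $I:=(-T,T)$ and $\jb y:=(1+|y|^2)^{1/2}$. The Fourier transform is $\mathcal F_{x\to k}f:=\int e^{-ik\cdot x}f(x)\dd x$.

A \emph{density operator} is a nonnegative operator $R$ on $L^2(\R^d)$ with $\tr R=1$. As in \cite{GM}, its integral kernel is denoted by $R(X,Y)$, and the kernel in \emph{Weyl variables} and the \emph{Wigner transform} are
\[
\tilde R(x,y):=R(x+\tfrac\hbar2y,x-\tfrac\hbar2y),\qquad W_\hbar[R]:=(2\pi)^{-d}\mathcal F_{y\to\xi}\tilde R.
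\]
A change of variables gives
\begin{equation}\label{HS}
\|\tilde R\|_{L^2(\R^{2d})}^2=\hbar^{-d}\tr(R^2).
\end{equation}
For $\psi\in\mathcal S(\R^d)$, put $\phi:=(2\pi)^{-d}\mathcal F_{\xi\to y}\psi\in\mathcal S(\R^d)$. The velocity average associated with $\psi$ is
\begin{equation}\label{Average}
\rho_\psi[R](x):=\int_{\R^d}W_\hbar[R](x,\xi)\psi(\xi)\dd\xi=\int_{\R^d}\tilde R(x,y)\phi(y)\dd y.
\end{equation}
The Wigner transform will play no other role.

A \emph{weak solution} of the von Neumann equation
\begin{equation}\label{vN}
i\hbar\partial_tR(t)=[-\tfrac{\hbar^2}{2m}\Delta+V,R(t)]
\end{equation}
is one whose kernel satisfies this equation in the sense of distributions. Since $\Delta_X-\Delta_Y=\frac2\hbar\nabla_x\cdot\nabla_y$, this means that
\begin{equation}\label{vNWeyl}
\partial_t\tilde R-\tfrac im\nabla_x\cdot\nabla_y\tilde R=\frac{V(x+\frac\hbar2y)-V(x-\frac\hbar2y)}{i\hbar}\,\tilde R\qquad\text{in }\mathcal D'(I\times\R^{2d}).
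\end{equation}
We use freely the following consequence of Fubini's theorem: if a function and its distributional derivative in one variable are square integrable on a box, then the function is of class $H^1$ in that variable, with that derivative, for a.e.\ value of the other variables.

Finally, $H^s(I\times\R^d)$ is the space of restrictions of elements of $H^s(\R^{1+d})$, with the quotient norm. For $0<s<1$ and $q_k(t):=\mathcal F_{x\to k}\rho(t,k)$, the usual interpolation inequality in time reads
\begin{equation}\label{Interp}
\|\rho\|^2_{H^s(I\times\R^d)}\le c_{d,T}\int_{\R^d}\|q_k\|_{L^2(I)}^{2-2s}\Big(\jb k\|q_k\|_{L^2(I)}+\|q_k'\|_{L^2(I)}\Big)^{2s}\dd k.
\end{equation}
Indeed, with $\R$ in place of $I$, this follows from Plancherel's theorem and H\"older's inequality
\[
\int_\R(\jb k^2+\tau^2)^s|\widehat{q_k}|^2\dd\tau\le\Big(\int_\R|\widehat{q_k}|^2\dd\tau\Big)^{1-s}\Big(\int_\R(\jb k^2+\tau^2)|\widehat{q_k}|^2\dd\tau\Big)^s.
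\]
The case of $I$ follows by reflecting $\rho$ evenly at $t=\pm T$ and multiplying by a fixed cutoff, since this operation is bounded from $L^2(I)$ to $L^2(\R)$ and from $H^1(I)$ to $H^1(\R)$.

\section{Velocity averaging for mixed states}\label{sec:Mixed}

Bounded and Lipschitz continuous potentials are the cases $\alpha=0$ and $\alpha=1$ of the condition
\begin{equation}\label{Holder}
|V(X)-V(Y)|\le L|X-Y|^\alpha\qquad\text{for all }X\neq Y\text{ in }\R^d.
\end{equation}
The quantum and the semiclassical averaging lemmas can therefore be stated, and proved, together.

\begin{theorem}\label{thm:Main}
Let $V$ be a continuous real-valued function satisfying \eqref{Holder} for some $\alpha\in[0,1]$ and $L\ge0$. For $0<\hbar\le1$, let $[-T,T]\ni t\mapsto R_\hbar(t)$ be a weak solution of \eqref{vN} with values in the density operators, continuous for the weak operator topology, and such that
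\[
\sup_{|t|\le T}\tr(R_\hbar(t)^2)\le C^2(2\pi\hbar)^d.
\]
Then, for each $\psi\in\mathcal S(\R^d)$, there is a constant $K$ depending only on $d,m,T,\psi$ such that
\begin{equation}\label{MainEst}
\|\rho_\psi[R_\hbar]\|_{H^s(I\times\R^d)}\le KC\,(1+L\hbar^{\alpha-1})^s,\qquad s:=\frac1{2(1+\alpha)}.
\end{equation}
In particular:

\noindent(1) if $V\in L^\infty(\R^d)$, then for all $\hbar\in(0,1]$
\[
\|\rho_\psi[R_\hbar]\|_{H^{1/2}(I\times\R^d)}\le KC\,(1+2\|V\|_{L^\infty})^{1/2}\,\hbar^{-1/2};
\]
(2) if $V$ is Lipschitz continuous on $\R^d$, then
\[
\sup_{0<\hbar\le1}\|\rho_\psi[R_\hbar]\|_{H^{1/4}(I\times\R^d)}\le KC\,(1+\mathrm{Lip}(V))^{1/4}.
\]
\end{theorem}

\begin{proof}
The sign $\lesssim$ hides constants depending only on $d,m,T,\psi$. Set $M:=1+L\hbar^{\alpha-1}$. By \eqref{Holder}, the right-hand side of \eqref{vNWeyl} equals $M|y|^\alpha g$ with $|g|\le|\tilde R_\hbar|$. Hence $F:=\mathcal F_{x\to k}\tilde R_\hbar$ and $G:=\mathcal F_{x\to k}g$ are square integrable and satisfy
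\begin{equation}\label{Transport}
(\partial_t+\tfrac1mk\cdot\nabla_y)F=M|y|^\alpha G.
\end{equation}
Define $0\le A(k)\le N(k)$ by
\[
A(k)^2:=\iint_{I\times\R^d}\frac{|F|^2}{\jb y^3}\dd t\dd y,\qquad N(k)^2:=\iint_{I\times\R^d}(|F|^2+|G|^2)\dd t\dd y.
\]
By \eqref{HS} and Plancherel's theorem, $\int_{\R^d}N(k)^2\dd k\lesssim C^2$.

\smallskip
We first show that
\begin{equation}\label{Key}
\jb k^sA(k)\lesssim M^sN(k)\qquad\text{for a.e. }k\in\R^d.
\end{equation}
This is obvious if $|k|\le M$. If $|k|>M$, set $r:=(|k|/M)^{2s}>1$, so that $Mr^\alpha=|k|/r\ge1$. Along the characteristic $y(t):=z+tk/m$, consider
\[
v(t):=F(t,k,y(t)),\qquad h(t):=G(t,k,y(t)).
\]
By \eqref{Transport}, for a.e.\ $(k,z)$ we have $v\in H^1(I)$ and $v'(t)=M|y(t)|^\alpha h(t)$.

Each $t\in I$ belongs to an interval $J\subset I$ of length $2Tr/|k|$. For $\sigma\in J$,
\[
|y(\sigma)|\le|y(t)|+\tfrac{2T}mr\lesssim r\jb{y(t)},\qquad\text{so that}\qquad|v'(\sigma)|\lesssim\frac{|k|}r\jb{y(t)}\,|h(\sigma)|,
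\]
because $Mr^\alpha=|k|/r$ and $\alpha\le1$. Thus \eqref{Window} gives
\[
|v(t)|^2\lesssim\frac{|k|}r\jb{y(t)}\int_I(|v|^2+|h|^2)\dd\sigma.
\]
Divide by $\jb{y(t)}^3$ and integrate in $t$. The component of $y(t)$ along $k$ moves at speed $|k|/m$, so that $\int_\R\jb{y(t)}^{-2}\dd t\le\pi m/|k|$. Therefore
\[
\int_I\frac{|v(t)|^2}{\jb{y(t)}^3}\dd t\lesssim\frac1r\int_I(|v|^2+|h|^2)\dd\sigma.
\]
Since $z\mapsto y(t)$ is a translation, integrating in $z$ yields $A(k)^2\lesssim N(k)^2/r$, which is \eqref{Key}.

\smallskip
Next, by \eqref{Average}, the Fourier transform in $x$ of $\rho_\psi[R_\hbar]$ is $q_k(t)=\int F(t,k,y)\phi(y)\dd y$. Testing \eqref{Transport} against $\phi$ shows that
\[
q_k'(t)=\tfrac1m\int_{\R^d}F\,k\cdot\nabla\phi\dd y+M\int_{\R^d}G\,|y|^\alpha\phi\dd y.
\]
As $\phi\in\mathcal S(\R^d)$, the Cauchy-Schwarz inequality gives
\[
\|q_k\|_{L^2(I)}\lesssim A(k),\qquad\|q_k'\|_{L^2(I)}\lesssim|k|A(k)+MN(k).
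\]
We insert these bounds in \eqref{Interp}, and use $A\le N$ and then \eqref{Key}:
\[
\begin{aligned}
\|\rho_\psi[R_\hbar]\|^2_{H^s(I\times\R^d)}&\lesssim\int_{\R^d}A^{2-2s}\big(\jb kA+MN\big)^{2s}\dd k
\\
&\le\int_{\R^d}\big(\jb k^{2s}A^2+M^{2s}N^2\big)\dd k\lesssim M^{2s}C^2.
\end{aligned}
\]
This is \eqref{MainEst}. Statement (1) is the case $\alpha=0$, $L=2\|V\|_{L^\infty}$, and statement (2) is the case $\alpha=1$, $L=\mathrm{Lip}(V)$.
\end{proof}

\begin{remark}
In \cite[Theorem 2]{GM}, the bound in (1) is written $C'_T\|V\|_{L^\infty}\hbar^{-1/2}$. As the discussion there makes clear, it is meant for each $\hbar$, although a supremum over $\hbar$ is printed on its left-hand side. For $V\neq0$, it follows from (1) with $C'_T=KC(1+2\|V\|_{L^\infty})^{1/2}/\|V\|_{L^\infty}$. For $V=0$, that form would force all averages, and hence $R_\hbar$, to vanish, so that the term $1$ in our statement cannot be omitted.
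\end{remark}

\begin{remark}
The proof explains the exponent. Near the origin, the value of $F$ persists along a characteristic for a time of order $r/|k|$. The characteristic stays in the region $|y|\lesssim1$ seen by $\phi$ only for a time of order $1/|k|$. The ratio of these two times, $1/r=(M/|k|)^{2s}$, is the gain.
\end{remark}

\begin{remark}
Only \eqref{Transport} and the $L^2$ bounds on $F$ and $G$ have been used. In particular $V$ may depend on $t$ and $\hbar$, as long as \eqref{Holder} holds uniformly. With $\jb y^n$ in place of $M|y|^\alpha$ and the weight $\jb y^{-n-2}$ in place of $\jb y^{-3}$, the same lines prove the DiPerna-Lions theorem on $I$, for every $n\ge0$.
\end{remark}

\section{Regularity of the density function in dimension $d=1$}\label{sec:1d}

In dimension one, the test function can be removed: one can estimate the density function $\rho(x):=\tilde R(x,0)$ itself. Golse and M\"oller \cite[Theorem 3]{GM} take the Fourier transform in $x$ and compare its value at $y=0$ with a Gaussian average in $y$. For a square integrable source, see also the one-dimensional energy identity of Ars\'enio and Lerner \cite{AL}. We keep the Fourier transform and the length scale of \cite{GM}, and replace the Gaussian computation with \eqref{Window}.

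\begin{theorem}\label{thm:1d}
Let $R$ be a trace-class operator on $L^2(\R)$ such that
\[
\partial_y(-i\partial_x)\tilde R=\sum_{j=0}^ny^ju_j\quad\text{in }\mathcal D'(\R^2),\qquad u_0,\ldots,u_n\in L^2(\R^2).
\]
Then $\rho\in H^s(\R)$ with $s=\frac1{2(n+1)}$, and there is an absolute constant $K_0$ such that
\begin{equation}\label{Est1d}
\|\rho\|^2_{H^s(\R)}\le K_0\Big((\tr|R|)^2+\|\tilde R\|_{L^2}^2+\|\tilde R\|_{L^2}\sum_{j=0}^n\|u_j\|_{L^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The singular value decomposition of $R$ gives
\[
\tilde R(x,y)=\sum_\ell\lambda_\ell\,e_\ell(x+\tfrac\hbar2y)\overline{f_\ell(x-\tfrac\hbar2y)},\qquad\lambda_\ell\ge0,\quad\sum_\ell\lambda_\ell=\tr|R|,
\]
where $e_\ell,f_\ell$ are unit vectors of $L^2(\R)$. This series converges in $C_b(\R_y;L^1(\R_x))$. Hence $F:=\mathcal F_{x\to k}\tilde R$ is continuous, $|F|\le\tr|R|$, and $F(\cdot,0)$ is the Fourier transform of $\rho$.

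With $U_j:=\mathcal F_{x\to k}u_j$, the equation reads $k\partial_yF=\sum_jy^jU_j$. For $|k|\ge1$, set $r:=|k|^{2s}\ge1$. On $J=(0,r)$ we have $y^j\le r^n=|k|/r$, so that $|\partial_yF|\le\frac1r\sum_j|U_j|$. Therefore \eqref{Window} gives, for a.e.\ such $k$,
\[
|k|^{2s}|F(k,0)|^2\le\int_\R|F(k,y)|^2\dd y+2\sum_{j=0}^n\int_\R|F(k,y)|\,|U_j(k,y)|\dd y.
\]
Integrate over $|k|\ge1$, and apply the Cauchy-Schwarz inequality and Plancherel's theorem. Together with the bound $|F(k,0)|\le\tr|R|$ for $|k|<1$, this proves \eqref{Est1d}.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3]{GM} bounds $\|\rho\|_{H^s}^2$ by a multiple, independent of $\hbar$, of $(\tr|R|)^2+\|\tilde R\|^2_{L^2}+\sum_j\|u_j\|^2_{L^2}$. This bound follows from \eqref{Est1d}. The inequality displayed in the statement of that theorem carries different powers of these norms. It is not homogeneous under $R\mapsto\varepsilon R$, and we read it as a misprint for the bound just quoted.
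\end{remark}

\end{document}
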